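\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\bou}{\underline{\mathrm{bo}}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\two}{\tilde{2}}
\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\mmod}{/\!\!/}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\title{The $2$-primary Hurewicz image of $\tmf$ is a direct summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $2$-primary tmf-Hurewicz homomorphism is split surjective onto its image. The groups determined by Behrens, Mahowald and Quigley are therefore direct summands of the stable stems. We also lift every power of the discriminant to $\tmf/S$, and we determine the tmf-Hurewicz image of each Moore spectrum $M(2^k)$ in all degrees not congruent to $3$ modulo $24$. The proofs use Tate duality to compute the obstructions to lifting from $\tmf_*M(8,v_1^8)$ above a line of slope $1/6$.
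\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Adams \cite{Adams} proved that the Hurewicz homomorphism $\pi_n^s\to\pi_n\mathrm{KO}$ is onto for positive $n\equiv 1,2 \pmod 8$. His argument gives more than the image. The elements $\mu_n$ that he constructed have order $2$, so the image is a direct summand of $\pi_n^s$. We prove the corresponding statement for the connective spectrum $\tmf$ of topological modular forms. \emph{All spectra are completed at $2$.}

Let $\Theta_n\subset \tmf_n$ be the subgroup of $c_4$-power torsion if $n\not\equiv 3\pmod{24}$, and put $\Theta_n=0$ otherwise. The image $H_*$ of the Hurewicz homomorphism $h\colon\pi^s_*\to\tmf_*$ is known.

\begin{thm}[Behrens--Mahowald--Quigley \cite{BMQ}]\label{thm:BMQ}
The group $H_*$ is generated by $\tmf_{\le 3}$, the elements $c_4^i\eta$ and $c_4^i\eta^2$, and $\Theta_*$.
\end{thm}

This exhibits $H_n$ as a quotient of $\pi_n^s$. Our main theorem solves the resulting extension problem in every degree.

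\begin{thm}\label{thm:main}
For every $n$, the surjection $h\colon \pi_n^s\to H_n$ has an additive section. Thus every element of the Hurewicz image has a preimage of the same order, and
$$\pi_n^s\cong H_n\oplus\ker h.$$
\end{thm}

The preimages of $\Theta_*$ constructed in \cite{BMQ} come from the top cell of the generalized Moore spectrum $M(8,v_1^8)$, which bounds their orders by $8$. Some of them, such as the multiples of $\eta$, visibly have the right order. Bhattacharya, Bobkova and Quigley \cite{BBQ} used Pham's work on the complex $A_1$ \cite{Pham} to obtain preimages of order $2$ for nine $192$-periodic families. In low dimensions the orders can be studied through stemwise computations \cite{BR,Isaksen,IWX,Burklund}.

Our method also produces summands of $\ker h$. Put $a_j=8/\gcd(8,j)$. The least multiple of $\Delta^j$ that comes from $\tmf_{24j}$ is $a_j\Delta^j$. We write $D_j$ for the corresponding homotopy class.

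\begin{thm}\label{thm:Delta}
For every $j\ge1$, the image of $D_j$ in $\pi_{24j}(\tmf/S)$ is divisible by $a_j$. Moreover, $\ZZ/a_j$ is a direct summand of the cokernel of $J$ in dimension $24j-1$.
\end{thm}

Following \cite{BBQ}, Carrick and Davies \cite{CD} constructed $192$-periodic families of orders $8,4,8,2$ in dimensions $23,47,71,95$, and of orders $4,2,2$ in dimensions $119,143,167$. Theorem~\ref{thm:Delta} raises the last three orders to $8,4,8$, and gives summands in all seven cases.

Together these results extend Theorem~\ref{thm:BMQ} to finite coefficients. The groups $\tmf_*M(2)$ themselves are computed in \cite{BR,BBPX}.

\begin{thm}\label{thm:Moore}
Let $k\ge1$ and $n\not\equiv3\pmod{24}$. An element of $\tmf_nM(2^k)$ comes from $\pi_nM(2^k)$ if and only if its image in $\pi_nL_{K(1)}(\tmf\wedge M(2^k))$ comes from $\pi_nL_{K(1)}M(2^k)$. In particular, all $c_4$-power torsion in $\tmf_nM(2^k)$ is in the Hurewicz image.
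\end{thm}

\begin{rmk}
For $n\equiv 3\pmod{24}$, the $c_4$-power torsion in $\tmf_nM(2^k)$ is the cyclic group $\tmf_n/2^k$, of order at most $8$. We do not determine which part of it is in the Hurewicz image. Theorems~\ref{thm:main} and~\ref{thm:Delta} have no such exception.
\end{rmk}

We follow the strategy of \cite{BHHM2,BMQ}: lift to $M(8,v_1^8)$ in a modified Adams spectral sequence, then apply the $v_2^{32}$-self map. To control orders we must understand the obstructions in many more bidegrees than are needed there. The new ingredient is Proposition~\ref{prop:torsion}. It says that above a line of slope $1/6$, and away from twelve positions modulo $48$, the obstruction groups have no $g$-power torsion. In that region they are therefore governed by the $g$-local computation of Bhattacharya, Bobkova and Thomas \cite{BBT}. Related dualities for $\tmf$ and for the algebraic tmf-resolution appear in \cite{BGR,BBC}.

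\subsection*{Conventions}
\begin{itemize}
\item A bidegree $(n,s)$ consists of a stem and a filtration. We attach to it the \emph{excess} $e=6s-n$ and the number $f=5s-n$. The pair $(n,e)$ is its \emph{position}.
\item $\Ext(N)$ means $\Ext_{A(2)_*}(\FF_2,N)$, and $\Ext_A$ means $\Ext_{A_*}(\FF_2,\FF_2)$.
\item ``$g$-torsion'' means $g$-power torsion.
\item Elements of $\Ext(\FF_2)$ and $\tmf_*$ are named as in \cite{BR}. In particular, $B\in\tmf_8$ is the class $c_4$ of Adams filtration $4$.
\end{itemize}

\subsection*{Outline of paper}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:res} computes the obstruction groups. Section~\ref{sec:MASS} deduces vanishing results for $\pi_*M(8,v_1^8)$. Section~\ref{sec:lift} proves Theorem~\ref{thm:main}, and Section~\ref{sec:Moore} proves Theorems~\ref{thm:Delta} and~\ref{thm:Moore}.

\section{Preliminaries}\label{sec:prelim}

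\subsection*{The modified Adams spectral sequence}
We keep track of filtrations with $\FF_2$-synthetic spectra \cite{Pstragowski}, as in \cite[\S\S9, 15]{BHS}. For the objects $W$ below, $E_2^{n,s}(W)=\pi_{n,s}(W/\tau)$, and the $\tau$-Bockstein spectral sequence is the modified Adams spectral sequence (MASS). It converges to the homotopy groups $\pi_nW$ of the underlying spectrum. We use the following dictionary.
\begin{itemize}
\item A class in $E_2(W)$ lifts to $W/\tau^2$ if and only if it is a $d_2$-cycle.
\item A $d_r$-boundary is the reduction of an element killed by $\tau^{r-1}$. The reduction of a $\tau$-power torsion element is a boundary.
\item If $E_5(W)=E_\infty(W)$, then $\tau^3$ kills all $\tau$-power torsion.
\end{itemize}
Let $F^e\pi_nW$ be the image of $\pi_{n,s}W$ in $\pi_nW$, where $e=6s-n$.

Let $S$ be the synthetic sphere, $T$ the synthetic analogue of $\tmf$, and $\Tb=T/S$. We have cofiber sequences
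$$W\xrightarrow{\ h\ }T\wedge W\xrightarrow{\ o\ }\Tb\wedge W.$$

\begin{lem}\label{lem:lift}
Let $x\in\pi_{n,s}(T\wedge W)$, and suppose that $x\equiv h(\xi)$ modulo $\tau^a$ for some $\xi\in\pi_{n,s}(W/\tau^a)$.
\begin{enumerate}
\item We have $o(x)\in\tau^a\pi_{n,s+a}(\Tb\wedge W)$.
\item If $\pi_{n,s+a}(\Tb\wedge W)=0$, then $x=h(y)$ for some $y$ that reduces to $\xi$.
\end{enumerate}
The hypothesis holds with $a=2$ if $x$ reduces to the image of a $d_2$-cycle and $h$ is onto in bidegree $(n,s+1)$ of $E_2$.
\end{lem}

\begin{proof}
The pair $(\xi,x)$ lifts to the pullback of $W/\tau^a\to T\wedge W/\tau^a\leftarrow T\wedge W$. The cofiber of the map from $W$ to this pullback is the fiber of $\Tb\wedge W\to\Tb\wedge W/\tau^a$. This gives (1) and (2). For the last statement, lift the cycle to $W/\tau^2$ and correct it by a multiple of $\tau$.
\end{proof}

\subsection*{The Adams spectral sequence for tmf}
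The facts in this subsection are from \cite[Chs.~3, 5, 6, 9]{BR}. The algebra $\Ext(\FF_2)$ is free over $\FF_2[w_1,w_2]$, where $w_1$ has position $(8,16)$ and $w_2$ has position $(48,0)$. Write $v=v_1$ and $t=h_{2,1}$. Then
$$g^{-1}\Ext(\FF_2)=\FF_2[v,t^{\pm1},w_2],$$
with
$$w_1=v^4,\quad g=t^4,\quad \alpha=vt^2,\quad \beta=t^3,\quad d_0=v^2t^2,\quad e_0=vt^3,\quad \gamma=t^5.$$
The \emph{monomial} $v^it^kw_2^m$ has position $(2i+5k+48m,\,4i+k)$. The image of $\Ext(\FF_2)$ in the localization is spanned by the monomials with $i,k,m\ge0$, except for the following.
\begin{center}
\begin{tabular}{c|cccc}
$i \bmod 4$&0&1&2&3\\ \hline
missing $k$&$1,2$&$0,1,4$&$0,1,3$&$0,1,2,3$
\end{tabular}
\end{center}
The $g$-torsion has the following basis over $\FF_2[w_1,w_2]$, listed with positions.
\begin{center}
\begin{tabular}{ll|ll|lll}
$h_1$&$(1,5)$&$h_1g$&$(21,9)$&$h_0^ah_2$&$(3,3+6a)$&$a=0,1,2$\\
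$h_1^2$&$(2,10)$&$h_1\gamma$&$(26,10)$&$h_0^a\beta$&$(15,3+6a)$&$a=1,2$\\
$h_2^2$&$(6,6)$&$h_1^2\gamma$&$(27,15)$&$h_0^ae_0$&$(17,7+6a)$&$a=1,2$\\
$c_0$&$(8,10)$&$h_0\alpha e_0$&$(29,19)$&$h_0^ah_2\beta$&$(18,6+6a)$&$a=0,1$\\
$h_1c_0$&$(9,15)$&$h_1\delta$&$(33,15)$&$h_0^ag$&$(20,4+6a)$&$a=1,2$\\
$h_0d_0$&$(14,16)$&$h_1^2\delta$&$(34,20)$&$h_0^a\delta$&$(32,10+6a)$&$a=0,1,2$\\
&&&&$h_0^a\alpha^b$&$(12b,6a+6b)$&$a\ge1$, $0\le b\le3$
\end{tabular}
\end{center}
All $h_0$-power torsion is killed by $h_0^3$. We use the relations
$$h_2\alpha=h_0\beta,\quad h_2^2\beta=h_1g,\quad h_0h_2\beta=h_1e_0,\quad h_2d_0=h_0e_0,\quad h_0^2d_0=h_2^2w_1.$$
After inverting $g$, the classes $v$ and $t$ are $d_2$-cycles and $d_2(w_2)=vt^9$. We also have
\begin{equation}\label{eq:diffs}
\begin{gathered}
d_2(\alpha)=h_2w_1,\qquad d_2(\beta)=h_0d_0,\qquad d_3(\gamma w_2^2)=g^6,\\
d_3(h_1w_2^{m+1})=g^2w_1w_2^m,\qquad d_4(d_0e_0w_2^m)=d_0w_1^2w_2^m\qquad(m=0,2).
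\end{gathered}
\end{equation}
For both $\tmf$ and $\tmf\wedge M(2)$ one has $E_5=E_\infty$. It follows that $\tau^2\kb^6=0$ in $\pi_{*,*}T$. The element $\widetilde B=B+\epsilon$ annihilates $\Theta_*$, and $\widetilde B^2=B^2$.

\subsection*{The Adams spectral sequence for the sphere}
We need only the following classical facts, all in stems below $50$ \cite{Tangora,Isaksen,BR}. We print Tangora's classes $\mathsf{i},\mathsf{j},\mathsf{k},\mathsf{l},\mathsf{u},\mathsf{w}$ in sans serif.
\begin{itemize}
\item The classes $\mathsf j,\mathsf k,\mathsf l,\mathsf u,\mathsf w,Ph_1$ map to $\alpha d_0,\alpha e_0,\alpha g,d_0\gamma,\gamma g,h_1w_1$.
\item The class $h_0$ kills $Ph_1,\mathsf u,g^2,\mathsf w,g\mathsf k$, and $h_0^3$ kills $\mathsf j,\mathsf l,d_0e_0$. Also $h_1\mathsf w=0$ and $h_0^4\mathsf i\ne0$.
\item $\Ext_A$ vanishes in bidegrees $(10,8)$, $(24,9)$, $(32,11)$, $(45,11)$. In bidegrees $(23,7)$, $(23,8)$, $(24,10)$ it is spanned by $\mathsf i$, $h_0\mathsf i$, $h_1^2Pd_0$.
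\item $d_2(\mathsf k)=h_0d_0^2$, $d_2(\mathsf l)=h_0d_0e_0$ and $d_2(Pe_0)=h_1^2Pd_0$.
\item The class $d_0\mathsf l$ detects a multiple of $\eta$. We have $\pi^s_{29}=0$, and $\pi^s_{30}=\ZZ/2$ is detected by $h_4^2$.
\end{itemize}
Let $\two\in\pi_{0,1}S$ be detected by $h_0$. The synthetic classes detected by $d_0$, $g$ and $g_2$ are killed by $\two^3$.

\subsection*{The complex $M(8,v_1^8)$}
Put $X=S/\two$. Let $V$ be the cofiber of the self map $v_1^8$ of $S/\two^3$, of bidegree $(16,8)$. It is the synthetic form of $M(8,v_1^8)$, with cells in bidegrees $(0,0)$, $(1,2)$, $(17,7)$, $(18,9)$. We write $b[0]$, $b[1]$ for classes carried by $b$ on the first two cells of $V$, and $b\bra0$, $b\bra1$ for classes on the cells of $X$. Put
$$U=\Sigma^{-18,-9}V,$$
so that the top cell gives a map $p\colon U\to S$. Corresponding classes of $U$ and $V$ receive the same name.

We have $\pi_{16,8}T=\ZZ_2\{B^2\}$ and $\pi_{15,6}T=\pi_{17,10}T=0$. Hence $T\wedge v_1^8$ is an odd multiple of $B^2$, and $T\wedge V\simeq T/(\two^3,B^2)$.

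The complex $V$ has a unital product, not necessarily associative \cite[Prop.~7.1]{BHHM2}. This holds synthetically as well: the obstructions lie in $\pi_{*,*}V$ in bidegrees $(1,5)$, $(17,10)$, $(18,12)$, $(33,15)$, $(34,17)$, $(35,19)$, and these groups vanish by Adams vanishing and periodicity. In particular $8\pi_*U=0$.

\begin{thm}[{\cite{BHHM2}, \cite[\S\S4, 5, 7]{BMQ}}]\label{thm:input}\ 
\begin{enumerate}
\item There is a class $v_2^8\in E_2(V)$ with image $w_2$. Its square $v_2^{16}$ is a $d_2$-cycle, and $v_2^{32}$ is a permanent cycle.
\item For $i\le7$ and $k\ge8$, the classes $v^it^kw_2^m[0]$ and $v^it^kw_2^m[1]$ lift to $E_2(V)$. They come from the Mahowald--Tangora wedge \cite{MT}.
\item For $n=20,54,65,70,102,116,150,161$ there is $y\in\pi_nU$ such that $hp(y)$ generates $\Theta_n$, modulo $\eta_1\kb^2$ if $n=65$. Six of these lifts are detected as follows.
\end{enumerate}
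\begin{center}\small
\begin{tabular}{c|cccccc}
$n$&$54$&$65$&$70$&$102$&$116$&$161$\\ \hline
$b$, for the class $b[1]$&$h_0\beta w_1w_2$&$\alpha d_0w_1w_2$&$d_0e_0w_1w_2$&$h_0\beta w_1w_2^2$&$\alpha e_0w_1w_2^2$&$\alpha d_0w_1w_2^3$\\
excess in $U$&$0$&$7$&$8$&$0$&$4$&$7$
\end{tabular}
\end{center}
\end{thm}

\begin{lem}\label{lem:period}
Multiplication by $v_2^{32}$ induces an odd multiple of $\Delta^8$ on $\tmf_*U$.
\end{lem}

\begin{proof}
The graded group $\tmf_*/\Delta^8$ vanishes in degrees $174$, $175$ and $191$, and consists of multiples of $B^2$ in degree $192$. Hence $\tmf_{192}V=\Delta^8\cdot\tmf_0V\cong\ZZ/8$. An element detected by $w_2^4$ generates this group.
\end{proof}

\section{Analysis of the algebraic tmf-resolution}\label{sec:res}

Write $\Eb^{n,s}=E_2^{n,s}(\Tb\wedge U)$. The algebraic tmf-resolution \cite[\S2]{BMQ} converges to these groups. Its $\ell$th line, for $\ell\ge1$, is the sum of the groups $\Ext(N_I\otimes U)$, where
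$$N_I=\Sigma^{8(i_1+\dots+i_\ell)-(\ell-1),\ \ell-1}\,\bou_{i_1}\otimes\dots\otimes\bou_{i_\ell},\qquad i_1,\dots,i_\ell\ge1.$$
Here $\bou_i$ is a bo-Brown--Gitler comodule, and synthetic complexes stand for their images in the stable category of $A(2)_*$-comodules.

\subsection*{$g$-torsion}
Call a position \emph{exceptional} if, with $n$ taken modulo $48$, it is one of
\begin{equation}\label{eq:exc}
\begin{gathered}
(41,1),\ (42,0),\ (37,-1),\ (2,-2),\ (26,-2),\ (38,-2),\\
(9,-3),\ (21,-3),\ (10,-4),\ (16,-4),\ (22,-4),\ (40,-4).
\end{gathered}
\end{equation}
Call $(n,s)$ \emph{admissible} if $e\ge-4$, $n\le7s+1$, and its position is not exceptional. If $(n,s)$ is admissible, so is $(n,s')$ for all $s'\ge s$.

\begin{prop}\label{prop:torsion}\ 
\begin{enumerate}
\item If $(n,s)$ is admissible, then $\Eb^{n,s}$ has no $g$-torsion.
\item If $e\ge2$ and $s\ge4$, then $\pi_{n,s}(\Tb\wedge U)$ has no $\kb$-power torsion.
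\end{enumerate}
\end{prop}

\begin{proof}
Fix $r\ge5$ and let $K$ be the fiber of $\kb^r\colon S\to\Sigma^{-20r,-4r}S$. A class killed by $g^r$, or by $\kb^r$, lifts to the smash product with $K$. The main point is the following claim:
\begin{equation}\label{eq:claim}
\Ext^{n,s}(N_I\otimes U\otimes K)=0\quad\text{if $(n,s)$ is admissible and $\ell\le s$.}
\end{equation}

\emph{Step 1: duality.} The cells of $U\otimes K$ have filtration at most $0$. For $\ell\le s$ the group in \eqref{eq:claim} therefore agrees with Tate cohomology. Let $D$ denote duals. The top degree of $A(2)$ is $23$, so Tate duality identifies our group with the dual of the Tate cohomology of $DN_I\otimes V/g^r$ in bidegree $(-22-n,-1-s)$. This bidegree has excess $16-e\le20$.

Now $\Ext(V/(g^r,w_2))$ is finite, so this Tate cohomology is $w_2^{-1}\Ext(DN_I\otimes V/g^r)$. The groups $\Ext_{A(1)_*}(V)$ are also finite. Hence the functor $w_2^{-1}\Ext(-\otimes V)$ kills tensor multiples of $A(2)\mmod A(1)_*$, and we may discard such terms.

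\emph{Step 2: cells.} There are exact sequences (see \cite{BBC} and \cite[\S7]{BHHM})
\begin{gather*}
0\to\bou_1\to A(2)\mmod A(1)_*\to\Sigma^{17}D\bou_1\to0,\\
0\to\Sigma^8\bou_1\to\bou_2\to A(2)\mmod A(1)_*\to\Sigma^{17}\FF_2\to0.
\end{gather*}
The comodule $\bou_1$ has cells in degrees $0,4,6,7$, joined by $h_2,h_1,h_0$. By the first sequence we may replace $D(\Sigma^8\bou_1)$ by $\Sigma^{-24,-1}\bou_1$, whose cells have excess at least $11$. By the second we may build $D(\Sigma^{16}\bou_2)$ from cells of excess at least $26$. For $i\ge3$ the cells of $D(\Sigma^{8i}\bou_i)$ have excess at least $24$.

The remaining shift in $DN_I$ contributes $-7(\ell-1)$ to the excess. Thus $DN_I$ is built from cells of excess at least $11$, and of excess at least $24$ unless $I=(1,\dots,1)$. All classes of $w_2^{-1}\Ext(V)$ have nonnegative excess, and the top cell of $\FF_2/g^r$ has excess $4r-7\ge13$. It therefore suffices to bound $w_2^{-1}\Ext(DN_I\otimes V)$ in excess at most $20$, for $I=(1,\dots,1)$.

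\emph{Step 3: $\bou_1$.} We bound $w_2^{-1}\Ext(\bou_1\otimes V)$ in excess at most $2$. Only the bottom cell of $V$ contributes, because the others have excess at least $11$. Filter by the cells of $\bou_1$. A leading term $b$ on the $q$-cell has excess at most $q+2$ in $\Ext(\FF_2)$. It is annihilated by the attaching map of that cell, and it is not a multiple of the attaching map of the next cell. If $q=6$ or $7$, then $b$ is $g$-torsion, since $g^{-1}\Ext(\bou_1)$ is carried by the $4$-cell \cite[\S3]{BMQ}. Up to powers of $w_2$, this leaves the following candidates.
\begin{center}
\begin{tabular}{c|l|l}
cell&$b$&position in $\Ext(\bou_1)$\\ \hline
7&$h_1,\ h_2^2,\ h_1g$&$(8,-2),\ (13,-1),\ (28,2)$\\
6&$h_2,\ h_2^2,\ h_2\beta$&$(9,-3),\ (12,0),\ (24,0)$\\
4&$g,\ \gamma,\ h_2^2,\ \beta^2$&$(24,0),\ (29,1),\ (10,2),\ (34,2)$\\
0&$1$&$(0,0)$
\end{tabular}
\end{center}
For $I=(1)$, a position $(m,c)$ in this table is dual to $(n,e)=(2-m,-2-c)$. These are ten of the positions \eqref{eq:exc}. Each further factor $\bou_1$ translates $(n,e)$ by $(23-q,\,q-11)$, with $q\in\{0,4,6,7\}$. The only translates with $e\ge-4$ are $(9,-3)$ and $(10,-4)$. This proves \eqref{eq:claim}.

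\emph{Step 4: the lines $\ell>s$.} The basis in Section~\ref{sec:prelim} shows that a nonzero class of $\Ext(U)$ in bidegree $(m,\sigma)$ satisfies $m\ge2\sigma-6$ and $5\sigma-m\le7$.

By the first inequality, $\Ext^{n,s}(N_I\otimes U)\neq0$ with $\ell>s$ forces $n\ge7s+2$. For admissible $(n,s)$, the group $\Eb^{n,s}$ therefore injects into the corresponding group for the resolution truncated at the line $s$. That group has no $g$-torsion by \eqref{eq:claim}. This proves (1).

By the second inequality, $\Ext(N_I\otimes U\otimes K)$ is concentrated in $f\le7-2\ell$. For $\ell>s$ this gives $f\le 5-2s$, whereas in (2) we have $f=e-s\ge2-s$. Together with \eqref{eq:claim}, this shows that $E_2^{n,s'}(\Tb\wedge U\wedge K)=0$ for all $s'\ge s$. So $\pi_{n,s}(\Tb\wedge U\wedge K)=0$, which proves (2).
\end{proof}

\begin{cor}\label{cor:onto}
If $(n,s)$ is admissible, then $h\colon E_2^{n,s}(U)\to E_2^{n,s}(T\wedge U)$ is onto, and the kernel of $h$ on $E_2^{n-1,s+1}(U)$ is isomorphic to $\Eb^{n,s}$. If $(n-1,s)$ is also admissible, then $h$ maps $E_2^{n,s}(U\wedge X)$ onto $E_2^{n,s}(T\wedge U\wedge X)$.
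\end{cor}

\begin{proof}
By Theorem~\ref{thm:input}(2), $h$ is onto after inverting $g$. Hence the image of $o$ is $g$-torsion, and Proposition~\ref{prop:torsion} applies. The same argument works for $U\wedge X$, because $h_0$ vanishes after inverting $g$.
\end{proof}

\subsection*{$h_{2,1}$-towers}

\begin{prop}\label{prop:towers}
In the range $f\ge-23$, the groups $g^{-1}\Eb^{n,s}$ vanish unless
$$f\in\{-12,-18,-20,-21\}.$$
They have dimension at most one when $f=-18$. The lines $\ell\ge2$ of the $g$-local $E_1$-term contribute only to $f=-18$ and $f=-21$.
\end{prop}

\begin{proof}
We use the theorem of \cite{BBT}, in the form recorded in \cite[\S\S3--4]{BMQ}. It bounds the $g$-local $E_1$-term by copies of $\FF_2[t^{\pm1},w_2]$ on explicit generators and their $v$-multiples, placed on the cells of $U$. The values of $f$ on $t,v,w_2$ are $0,3,-8$. On the cells of $U$ they are $0,-9,-18,-27$.

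A generator of internal degree $q$ on the line $\ell$ has $f=6(\ell-1)-q$. The classes that it contributes exceed this value by at most $3$, since it either is killed by $v^2$, or is $v$-torsion free and contributes its multiples by $1,\dots,v^7$ on the bottom two cells.

On the line $1$ the generators are $\zeta_2^4$, which has degree $12$ and is killed by $v$, and generators of degree at least $27$. On the line $2$ they are $Q_1(\zeta_4\otimes\zeta_4)$, which has degree $27$ and is killed by $v^2$, and generators of degree at least $39$. On a line $\ell\ge3$ all generators have degree at least $13\ell$. So only the two named generators reach $f\ge-23$. The first gives $f=-12,-20,-21$, and the second gives $f=-18,-21$.
\end{proof}

Combining the two propositions gives the criterion that we use most often.

\begin{cor}\label{cor:zero}
Let $(n,s)$ be admissible with $f\ge-23$. Then $\Eb^{n,s}=0$ unless $f\in\{-12,-18,-20,-21\}$. If none of $f,f+5,f+10,\dots$ lies in this set, then $\pi_{n,s}(\Tb\wedge U)=0$.
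\end{cor}

Six tower classes will need individual attention.

\begin{lem}\label{lem:towers}\ 
\begin{enumerate}
\item For $(n,s)=(128,22),(143,25),(153,27)$, every class in $\Eb^{n,s}$ is the projection of a $d_2$-boundary in $E_2^{n+1,s}(\Tb\wedge U\wedge X)$.
\item The image of $\Eb^{103,17}$ in $E_2^{102,18}(U)$ consists of boundaries.
\item The groups $\pi_{162,30}(\Tb\wedge U)$ and $\pi_{167,31}(\Tb\wedge U)$ are killed by $\tau^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The bidegrees in (1) and (2) have $f=-18$ and $n=43+5k$, with $k=17,20,22,12$. They are admissible, so we may identify classes after inverting $g$. The last proposition of \cite[\S4]{BMQ} says that the generator corresponds to $M(v^7t^k)[1]\in E_2(V)$, where $M=\bra{g_2,h_0^3,-}$ is the Mahowald operator. On $S/\two^3$, multiplication by $g_2[1]$ followed by projection to the top cell is an extension of $g_2$. Hence this class is
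$$g_2[1]\cdot v^7t^k[1].$$
(The indeterminacy of the bracket and of the lift becomes divisible by $v_1^8$ when $g$ is inverted, so it vanishes in $V$.) The second factor has $f=3$ in $U$. By Proposition~\ref{prop:towers} it is determined, after inverting $g$, by its image under $h$.

(1) The groups $E_2(T\wedge V)$ vanish in bidegrees $(45,6)$ and $(45,7)$. So the permanent cycle $g_2[1]$ lifts to a $d_2$-cycle $G\in E_2^{46,5}(\Tb\wedge V)$. By Corollary~\ref{cor:onto}, the class $v^6t^{k-9}w_2[1]\bra1$ lifts to some $a\in E_2(U\wedge X)$. Then $d_2(Ga)=G\,d_2(a)$ projects to the generator.

(2) Let $\lambda\in\pi_{46,11}S$ be detected by $d_0\mathsf l$ and represent a multiple of $\eta$. The second factor is the reduction of $\lambda\kappa\cdot\kappa[1]$. The group $\pi_{30}M(8)=\ZZ/2$ lies in filtration $2$, so $\eta\kappa\cdot\kappa[1]=0$ there. Hence $g_2[1]\cdot\lambda\kappa\cdot\kappa[1]$ is $\tau$-power torsion.

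(3) Let $c$ lie in one of these groups. Then $\tau^2\kb^6c$ maps to zero in the $T$-module $T\wedge\Tb\wedge U$. It therefore comes from the part of the resolution with $\ell\ge2$. Its bidegree is admissible and has $f=-22$. By the proof of Proposition~\ref{prop:torsion} and by Proposition~\ref{prop:towers}, the lines $\ell\ge2$ vanish in this and all higher filtrations. So $\kb^6\tau^2c=0$, and $\tau^2c=0$ by Proposition~\ref{prop:torsion}(2).
\end{proof}

\section{The MASS for $M(8,v_1^8)$}\label{sec:MASS}

\subsection*{The MASS for $\tmf_*M(8,v_1^8)$}
The group $E_2(T\wedge U)$ is spanned by classes $b[0]$ with $b\in\Ext(\FF_2)/(h_0^3,w_1^2)$, and classes $b[1]$ with $b$ an $h_0$-power torsion class modulo $w_1^2$. If $b$ has position $(q,c)$, then
$$b[0]\text{ has position }(q-18,c-36),\qquad b[1]\text{ has position }(q-17,c-25).$$
Those with $b$ a $g$-torsion class and with excess at least $4$ have the following positions modulo $48$:
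\begin{equation}\label{eq:gtors}
\begin{gathered}
(0,6),\ (5,7),\ (6,6),\ (8,4),\ (8,10),\ (11,7),\ (14,4),\ (18,6),\\
(20,10),\ (23,7),\ (23,13),\ (24,6),\ (25,11),\ (26,4),\ (26,10),\ (42,6).
\end{gathered}
\end{equation}
Let $Q(n,e)$ be the group of $d_2$-cycles of $E_2(T\wedge U)$ in stem $n$ and excess at least $e$, modulo the images under $h$ of $d_2$-boundaries.

\begin{lem}\label{lem:Q}
The group $Q(n,e)$ vanishes when $(n,e)$ is $(109,11)$, $(112,20)$, or one of
\begin{equation}\label{eq:list}
\begin{gathered}
(8,10),\ (14,4),\ (40,14),\ (47,19),\ (54,12),\ (65,19),\ (70,20),\\
(95,19),\ (104,10),\ (113,13),\ (116,22),\ (117,15),\ (143,19),\ (161,19).
\end{gathered}
\end{equation}
The groups $Q(6,6)$, $Q(102,6)$ and $Q(110,10)$ are spanned by $h_0^2\beta w_1[1]$, $h_0^2\beta w_1w_2^2[1]$ and $v^7t^{13}w_2[1]$, respectively.
\end{lem}

\begin{proof}
Consider first the $[1]$-component of a cycle and then, if that vanishes, its $[0]$-component. Since $d_2(w_2)=vt^9$, no monomial $v^it^kw_2^m$ with $m$ odd and $i\le6$ can occur. By Theorem~\ref{thm:input}(2), the monomials with $m$ even, $i\ge1$ and $k\ge17$ can be removed by subtracting images of $d_2$-boundaries. For $n\le161$ and $e\ge4$, what remains is the list \eqref{eq:gtors} together with the following monomials.
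\begin{center}
\begin{tabular}{l|l}
class&position\\ \hline
$t^k[1]$, $k\ge29$&$(5k-17,\ k-25)$\\
$v^7t^kw_2[1]$, $k\ge4$&$(5k+45,\ k+3)$\\
$v^7t^kw_2[0]$, $k\ge12$&$(5k+44,\ k-8)$\\
$v^7t^4w_2^3[1]$&$(161,7)$\\
$v^it^kw_2^m[1]$, $4\le i\le 7$, $k\le16$, $m=0,2$&$(2i+5k+48m-17,\ 4i+k-25)$\\
$v^it^kw_2^m[0]$, $i=6,7$, $k\le16$, $m=0,2$&stems $56,61,66,71,74,76$ modulo $96$
\end{tabular}
\end{center}
Comparing positions, we find the three classes in the statement and only three others: $h_0^2e_0w_1w_2^m[1]$ in stems $8$ and $104$, and $h_0^2\alpha^2w_1[0]$ in stem $14$.

The first two are the images of $d_2(h_0\mathsf j[1])$ and $d_2(v_2^{16}h_0\mathsf j[1])$. For the third, recall that $\alpha g$ detects an element of $\tmf_{32}$ with modular form $c_4\Delta$. Eight times this element is $BD_1$, which is detected by $h_0\alpha^2w_1$. Hence $d_2(\alpha g[1])=h_0\alpha^2w_1[0]$, and the third class is the image of $d_2(h_0\mathsf l[1])$.
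\end{proof}

\subsection*{Vanishing in high filtration}

\begin{prop}\label{prop:vanish}
We have $F^e\pi_nU=0$ for each $(n,e)$ in \eqref{eq:list}. The groups $F^6\pi_6U$ and $F^6\pi_{102}U$ have order at most $2$. The map $hp\colon F^{10}\pi_{110}U\to\tmf_{110}$ is injective.
\end{prop}

\begin{proof}
Let $\zeta\in E_2^{n,s}(U)$ be a permanent cycle in one of these ranges whose image in $Q(n,e)$ is zero. We claim that $\zeta$ is a boundary. After subtracting a $d_2$-boundary, it comes from $\Eb^{n+1,s-1}$. This bidegree is admissible, and it has $f\ge(5e-n-36)/6$. For $n\le95$ this bound exceeds $-12$. For the other stems it is as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$n$&102&104&110&113&116&117&143&161\\ \hline
least $f$&$-18$&$-15$&$-16$&$-14$&$-7$&$-13$&$-14$&$-17$
\end{tabular}
\end{center}
Since $f$ increases in steps of $5$, Corollary~\ref{cor:zero} leaves only $\Eb^{103,17}$ and $\Eb^{162,30}$. Lemma~\ref{lem:towers}(2) handles the first. The second consists of permanent cycles by Corollary~\ref{cor:zero}, and hence of boundaries by Lemma~\ref{lem:towers}(3). This proves the claim.

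So the order of $F^e\pi_nU$ is at most that of $Q(n,e)$. Finally, a nonzero element of $F^{10}\pi_{110}U$ has an image whose leading term is $v^7t^{13}w_2[1]$. We have $d_2(v^7t^{13}w_2)=w_1^2t^{22}$ in $E_2(T)$. The projection of this element is therefore detected by $t^{22}=\gamma^2g^3$, which detects $2\kappa_4\neq0$.
\end{proof}

\begin{lem}\label{lem:jump}
Let $y\in F^e\pi_nU$, with $e\ge0$ and $n\ge0$, and let $k\ge1$. Suppose that $(n,e+6k)$ is not in \eqref{eq:gtors} and that $(n+1,e+6k-7)$ is the position of an admissible bidegree. Then $2^ky\in F^{e+6k+6}\pi_nU$.
\end{lem}

\begin{proof}
Let $\xi$ be the reduction of a synthetic representative of $y$. Since $h_0g^2=0$, the class $h_0^k\xi$ is $g$-torsion. The first hypothesis puts it in the kernel of $h$. By Corollary~\ref{cor:onto} and Proposition~\ref{prop:torsion} this kernel has no $g$-torsion. So $h_0^k\xi=0$.
\end{proof}

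\section{Lifting elements of $\tmf_*$ to elements of the same order}\label{sec:lift}

\subsection*{Multiplicative generators below the $192$-stem}
An \emph{exact lift} of $x\in\Theta_n$ is an element $y\in\pi_nU$ with $hp(y)=x$ and with the same order as $x$.

For $n<192$, the group $\Theta_n$ is $\ZZ/8$ for $n=20,150$; it is $\ZZ/4$ for $n=40,54,60,110,116,130$; it is $(\ZZ/2)^2$ for $n=65,105$; and otherwise it has order at most $2$. By \cite[Ch.~9]{BR} (compare \cite[\S7]{BMQ}), its cyclic summands are generated by one element in each of the degrees
\begin{equation}\label{eq:gens}
\begin{gathered}
6,\ 8,\ 14,\ 20,\ 32,\ 39,\ 40,\ 45,\ 54,\ 57,\ 65,\ 70,\\
80,\ 102,\ 104,\ 110,\ 113,\ 116,\ 117,\ 128,\ 135,\ 150,\ 153,\ 161,
\end{gathered}
\end{equation}
together with the following multiples of generators of lower degree.
\begin{center}
\begin{tabular}{c|l}
multiple of&degrees\\ \hline
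$\eta$&$9,15,21,22,33,35,41,42,46,53,66,$\\
&$105,111,118,129,131,136,138,149,156,162$\\
$\kappa$&$68,142,164$\\
$\nu$&$17$\\
$\kb$&$28,34,52,59,60,65,85,90,100,105,124,125,130,137,148,155$
\end{tabular}
\end{center}
In degree $65$, the element in \eqref{eq:gens} may be any generator modulo $\eta_1\kb^2$. The elements $\eta$ and $\kappa$ have order $2$ in $\pi_*^s$. In the last two rows, each product has the same order as the generator being multiplied. It therefore suffices to find exact lifts of generators in the degrees \eqref{eq:gens}.

\subsection*{Lifting generators}

\begin{lem}\label{lem:first}
The generators in degrees $20,54,65,70,116,150,161$ have exact lifts.
\end{lem}

\begin{proof}
Take the lifts $y$ of Theorem~\ref{thm:input}(3). They are killed by $8$, which settles degrees $20$ and $150$. In degree $54$ we have $4y\in F^{12}$. Lemma~\ref{lem:jump} gives $2y\in F^{19}$ in degrees $65$ and $161$, $2y\in F^{20}$ in degree $70$, and $4y\in F^{22}$ in degree $116$. All these groups vanish by Proposition~\ref{prop:vanish}.
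\end{proof}

\begin{lem}\label{lem:second}
The generators in degrees $14,40,110,113$ have exact lifts. The element $\nu^2\in\Theta_6$ has a lift in $F^0\pi_6U$.
\end{lem}

\begin{proof}
Consider the following classes $\xi\in E_2^{n,s}(U)$. The first and last exist by Corollary~\ref{cor:onto}.
\begin{center}
\begin{tabular}{c|c|l}
$(n,s)$&excess&$\xi$\\ \hline
$(6,1)$&$0$&a preimage of $h_0\beta w_1[1]$\\
$(14,1)$&$-8$&$d_0e_0[1]$\\
$(40,6)$&$-4$&$v_2^8\,Ph_1[1]$\\
$(110,17)$&$-8$&$v_2^{16}d_0e_0[1]$\\
$(113,20)$&$7$&a preimage of $\alpha d_0w_1w_2^2[1]$
\end{tabular}
\end{center}

\emph{These classes are permanent cycles.} For $n=6,14,40$, the group $E_2(T\wedge U)$ contains no possible target for a differential on $h(\xi)$. For $n=113$ there is no target for $d_2$, and Lemma~\ref{lem:Q} excludes longer differentials. In these four cases $\pi_{n,s+1}(\Tb\wedge U)=0$ by Corollary~\ref{cor:zero}, so Lemma~\ref{lem:lift} applies with $a=1$. For $n=110$, the class $\xi$ is then a product of $d_2$-cycles, and $h(\xi)$ is a permanent cycle because $Q(109,11)=0$. The bidegree $(110,18)$ is admissible and $\pi_{110,19}(\Tb\wedge U)=0$. So Lemma~\ref{lem:lift} applies with $a=2$. Let $y$ be an element with reduction $\xi$.

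\emph{The element $hp(y)$ is a generator.} The map $p$ factors, after smashing with $T$, through a shift of $T/B^2$. There the image of $y$ is detected by the $[1]$-component $b$ of $h(\xi)$. By \eqref{eq:diffs} we have $d_r(b)=w_1^2b'$, with $r=2,4,3,4,2$ and
$$b'=h_2^2,\quad d_0,\quad g^2,\quad d_0w_2^2,\quad h_2d_0w_2^2.$$
These classes detect generators of $\Theta_n$. By the geometric boundary theorem, used as in \cite[\S7]{BMQ}, some element detected by $b$ projects to an element detected by $b'$. The projection $T/B^2\to\Sigma^{17,7}T$ is zero modulo $\tau$. A change by an element whose filtration is larger by at least $r-1$ therefore does not affect $b'$. The only classes in intermediate filtrations are $v^2t^{15}w_2$ and $vt^{25}$, for $n=110$, and neither survives to $E_3(T/B^2)$.

\emph{Orders.} We have $h_0d_0e_0[1]=d_2(\mathsf l[1])$, since $\Ext_A$ vanishes in bidegree $(32,11)$. For $n=14$ this gives $2y\in F^4$. For $n=110$ it gives $h_0^2\xi=d_2(v_2^{16}h_0\mathsf l[1])$, so $4y\in F^{10}$; also $hp(4y)=0$. For $n=40$ we have $h_0\xi=0$, so $4y\in F^{14}$. For $n=113$ we have $2y\in F^{13}$. In each case Proposition~\ref{prop:vanish} shows that this multiple of $y$ is zero.
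\end{proof}

For the next group of generators we lift a nullhomotopy of $2x$ along with $x$.

\begin{lem}\label{lem:third}
The generators in degrees $32,39,45,57,80,128,135,153$ have exact lifts.
\end{lem}

\begin{proof}
These generators $x$ have order $2$. Their names and Adams filtrations $s$ are as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$n$&32&39&45&57&80&128&135&153\\ \hline
$x$&$\epsilon_1$&$\eta_1\kappa$&$\eta_1\kb$&$\eta_1\epsilon_1$&$\kb^4$&$\epsilon_5$&$\eta_1\kappa_4$&$\eta_1\epsilon_5$\\
$s$&7&9&9&12&16&23&25&28
\end{tabular}
\end{center}

\emph{Step 1: a lift $\hat x\in\pi_{n+1,s}(T\wedge X)$ with $\tau^3B^2\hat x=0$.} For each of $\eta_1$, $\epsilon_1$, $\epsilon_5$ and $\kb^4$, the next stem of $\Ext(\FF_2)$ vanishes in lower filtrations. So these elements are killed by $\two$, and all their lifts to $\tmf_*M(2)$ have the same filtration as they do.

If $x=\eta_1x'$, put $\hat x=\eta_1\bra1x'$. Its underlying class is killed by $B^2$. In the other three cases, any lift satisfies $\widetilde B\hat x=z\bra0$ for some $z\in\tmf_{n+9}$. In these degrees $\tmf_{n+9}=\Theta_{n+9}+\widetilde B\,\tmf_{n+1}$. We may thus choose the lift so that $z\in\Theta_*$, and then its underlying class is killed by $\widetilde B^2=B^2$. Since $E_5=E_\infty$ for $\tmf\wedge M(2)$, we get $\tau^3B^2\hat x=0$ in all cases.

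\emph{Step 2: passage to $U\wedge X$.} The element $\tau^3\hat x$ lifts to $\pi_{n+18,s+4}(T\wedge X/B^2)$. Modulo $\tau^2$, this lift comes from $\pi_{n+18,s+4}(T\wedge X/\tau^2)$. Since $\two^3$ is null on $X$, the complex $\Sigma^{1,2}X$ splits off $S/\two^3\wedge X$. Using this splitting we obtain
$$\tilde x\in\pi_{n+1,s-3}(T\wedge U\wedge X),$$
which projects to $\tau^3\hat x$. It suffices to show that $o(\tilde x)=0$. A preimage of $\tilde x$ then projects, on the top cell of $X$, to an exact lift of $x$.

Put $O^a=\pi_{n+1,s-3+a}(\Tb\wedge U\wedge X)$. We bound this group by applying Corollary~\ref{cor:zero} in the stems $n$ and $n+1$. For $n=80$ we get $O^0=0$, which finishes that case. For the other $n<96$, here is a basis of $E_2^{n+18,s+4}(T\wedge X)$, with preimages in $E_2(V\wedge X)$.
\begin{center}
\begin{tabular}{c|l|l}
$n$&basis&preimages\\ \hline
32&$v^2t^9\bra1$&$g\mathsf k\bra1$\\
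39&$v^3t^{10}\bra1,\ h_1w_1w_2\bra0$&$e_0\cdot\mathsf u\bra1,\ v_2^8Ph_1\bra0$\\
45&$vt^{12}\bra1$&$e_0\cdot\mathsf w\bra1$\\
57&$v^2t^{14}\bra1$&$\mathsf k\cdot\mathsf w\bra1$
\end{tabular}
\end{center}
For $n=128,135,153$ a basis consists of the $w_2^2$-multiples of the classes for $n-96$, together with $t^{21}w_2\bra0$ when $n=135$. This last class supports a $d_2$, and so it does not occur in the reduction of $\tilde x$.

\emph{Step 3: $n=32,39,45$.} Here $O^1=0$, so $o(\tilde x)=0$ by Lemma~\ref{lem:lift}.

\emph{Step 4: $n=57,128,135,153$.} We first show that $\tilde x$ lifts modulo $\tau^2$.

The basis elements in the rows $32$ and $39$ are $d_2$-cycles, because the target groups vanish. Their preimages are also $d_2$-cycles, because $\Eb$ vanishes in bidegrees $(32,5),(33,5),(39,7),(40,7)$. Multiplying by $v_2^{16}$, we see that for $n=128,135$ the element $\tilde x$ reduces to the image of a $d_2$-cycle. The bidegrees $(n,s-2)$ and $(n+1,s-2)$ are admissible, so Corollary~\ref{cor:onto} and Lemma~\ref{lem:lift} give the lift modulo $\tau^2$.

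For $n=57,153$, note that $d_2(\mathsf w\bra1)=0$, since $\Ext_A$ vanishes in bidegree $(45,11)$. Thus in $E_2(X)$ we have
$$d_2(\mathsf k\cdot\mathsf w\bra1)=h_0d_0^2\cdot\mathsf w\bra1=d_0^2h_1\mathsf w\bra0=0.$$
Lift this cycle to $X/\tau^2$. If $n=153$, multiply it by a lift of $v_2^{16}$ to $V/\tau^2$; the image of that lift in $T\wedge V/\tau^2$ lies on the bottom cell for degree reasons. The image of the result differs from $\tilde x$ by $\tau$ times a class from $E_2^{n+18,s+5}(T\wedge X)$. For $n=57$ this group is spanned by $h_1e_0w_1w_2\bra1$. For $n=153$ it is spanned by $h_1e_0w_1w_2^3\bra1$ and $vt^{24}w_2\bra1$. These are the images of $v_2^8$-power multiples of $e_0\cdot Ph_1\bra1$ and $e_0g^3\cdot\mathsf w\bra1$. So $\tilde x$ again lifts modulo $\tau^2$.

We conclude that $o(\tilde x)\in\tau^2O^2$. For $n=57,135$ we have $O^2=0$. For $n=128,153$ the only contribution to $O^2$ is $\Eb^{n,s-1}$, which has $f=-18$. Lemma~\ref{lem:towers}(1) then gives $\tau O^2=0$.
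\end{proof}

In degrees $6$ and $102$ the available lifts need not have order $2$, and we must correct them.

\begin{lem}\label{lem:fourth}
The generators in degrees $6,8,102,104,117$ have exact lifts.
\end{lem}

\begin{proof}
Let $n=6$ or $102$. Let $y_0\in F^0\pi_nU$ be the lift of the generator $x$ given by Lemma~\ref{lem:second} or Theorem~\ref{thm:input}(3). We will construct a multiple $z\in\pi_nU$ of $\nu$ with
\begin{equation}\label{eq:z}
hp(z)=0,\qquad 0\ne2z\in F^6\pi_nU.
\end{equation}

The group $E_2(S/\two^3)$ vanishes in bidegree $(24,9)$. In bidegree $(24,10)$ it is spanned by the $d_2$-boundary $h_1^2Pd_0[0]$. Hence
\begin{equation}\label{eq:tau2}
\two^2\nu\cdot\kb[1]\equiv0\pmod{\tau^2}.
\end{equation}
In $\tmf_{24}V$ the element $\nu\cdot\kb[1]$ is an odd multiple of $D_1[0]$. This is the Toda bracket form of the descent differential $d_5(\Delta)=\nu\kb$ \cite{Bauer}. The coefficient of $\Delta^j$ shows that $D_j[0]$ has order $8$ in $\tmf_{24j}V$. For $n=6$, the element $z=2\nu\cdot\kb[1]$ therefore satisfies \eqref{eq:z}.

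For $n=102$, lift $v_2^{16}$ to $\omega\in\pi_{96,16}(V/\tau^2)$. The group $\pi_{96,17}(T\wedge V/\tau^2)$ is generated by $D_4[0]$, which is detected by $h_0w_2^2$, and has order at most $4$. After a change of sign, $h(\two\omega)=D_4[0]$. The bidegree $(99,16)$ is admissible with $f=-19$, so $\pi_{99,16}(\Tb\wedge U)=0$. Lemma~\ref{lem:lift} now gives $b\in\pi_{99,14}U$ with
$$b\equiv\omega\cdot\two\kb[1]\pmod{\tau^2},\qquad h(b)=D_4\cdot\kb[1].$$
Put $z=\nu b$. By \eqref{eq:tau2}, $\two z$ is divisible by $\tau^2$, so $2z\in F^6\pi_{102}U$. Moreover $h(z)$ is an odd multiple of $D_4D_1[0]=2D_5[0]$. So \eqref{eq:z} holds.

By Proposition~\ref{prop:vanish}, $2y_0$ is either $0$ or $2z$. Hence one of $y_0$ and $y_0-z$ is an exact lift $y$ of $x$. Since $\eta\nu=0$, we have $\eta y=\eta y_0$.

Extend $y$ to $\bar y\colon\Sigma^nM(2)\to U$. Then
$$2\,\bar y\circ\eta\bra1=\eta^2y_0\in F^{10}\pi_{n+2}U,\qquad 2\,\bar y\circ\kappa\bra1=\eta\kappa y_0\in F^{15}\pi_{n+15}U.$$
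By Proposition~\ref{prop:vanish}, the first element vanishes for both $n$, and the second vanishes for $n=102$. Since $\tmf_{n+1}=0$, the map $hp\bar y$ is the unique extension of $x$. It is detected by an extension of $h_2^2w_2^m$, where $m=0$ or $2$. Its composite with $\eta\bra1$ is detected by $\bra{h_2^2,h_0,h_1}w_2^m=c_0w_2^m$. Since $d_2(\beta)=h_0d_0$, the image of $\kappa\bra1$ in $\tmf_*M(2)$ is detected by $\beta\bra0$. For $m=2$ the second composite is therefore detected by $h_2^2\beta w_2^2=h_1gw_2^2$. These classes detect the generators in degrees $8$, $104$ and $117$.
\end{proof}

\begin{rmk}
A remark in \cite[\S7]{BMQ} says that $\nu^2$ and $\epsilon$ do not come from the top cell of $M(8,v_1^8)$. Our lifts in degrees $6$ and $8$ incorporate corrections by the image of $J$. In degree $6$ this can be checked directly. After adding $4\sigma[0]$ if necessary, $\nu^2[1]\in\pi_7M(8)$ is $K(1)$-locally trivial and has filtration at least $3$. Its $v_1^8$-multiple then vanishes, because the elements of $\pi_{23}M(8)$ of filtration at least $11$ are detected $K(1)$-locally. In degree $8$ we lift only the class $\epsilon\in\tmf_8$, whose preimages are $\epsilon$ and $\epsilon+\eta\sigma$.
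\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:first}--\ref{lem:fourth} cover all the degrees \eqref{eq:gens}. For $n<192$, the group $\Theta_n$ is thus a direct sum of cyclic groups whose generators have exact lifts. Multiplication by $\Delta^8$ is an isomorphism $\Theta_n\to\Theta_{n+192}$ for $n\ge0$. By Lemma~\ref{lem:period}, multiplication by $v_2^{32}$ carries exact lifts of generators to exact lifts of generators. Hence
\begin{equation}\label{eq:split}
hp\colon\pi_nU\to\tmf_n\quad\text{has an additive section over $\Theta_n$, for every $n$.}
\end{equation}
For $n\le3$, the map $h$ is an isomorphism. For $n>3$, Theorem~\ref{thm:BMQ} gives $H_n=\Theta_n$ unless $n\equiv1,2\pmod 8$, in which case $H_n=\Theta_n\oplus\ZZ/2\{h(\mu_n)\}$. Since $\mu_n$ has order $2$, the section extends to $H_n$.
\end{proof}

\section{Powers of $\Delta$ and the Hurewicz image of Moore spectra}\label{sec:Moore}

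Put $\hat D_j=(8/a_j)D_j$, the class with modular form $8\Delta^j$. Let $q\colon U\to\Sigma^{-1}M(8)$ be the projection onto the top two cells.

\begin{lem}\label{lem:Dj}
For $1\le j\le7$ there is $y\in\pi_{24j-1}U$ with $hq(y)=\hat D_j[0]$ and $a_jy=0$.
\end{lem}

\begin{proof}
\emph{Step 1: a lift to $T\wedge U$.} By \cite[Ch.~9]{BR} we may regard $\hat D_j$ as an element of $\pi_{24j,4j+3}T$, and there is $B_j\in\pi_{24j+8,4j+3}T$ with modular form $c_4\Delta^j$. The element
$$\rho=\two^3BB_j-\tau B^2\hat D_j\in\pi_{24j+16,4j+10}T$$
is divisible by $\tau$. It is also $\tau$-power torsion, because its modular form vanishes and $\Theta_{24j+16}$ lies in lower filtration. If $\rho\ne0$, then some class of excess $50$ in this stem is hit by a $d_3$ or $d_4$, or some class of excess $56$ is hit by a $d_4$.

Apart from the $h_0$-towers, which are not hit, the classes in question are $w_2^m$-multiples of
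$$v^9t^{14},\quad v^5t^{30},\quad v^8t^{24},\quad v^{12}t^8.$$
For $m$ odd they support $d_2$-differentials. For $m$ even the first three are $d_2$-boundaries. The last has excess $56$ and is a $d_3$-boundary by \eqref{eq:diffs}. So $\rho=0$.

It follows that $B^2$ kills $\tau\hat D_j[0]$ in $T/\two^3$. This class therefore lifts to an element $x_j\in\pi_{24j-1,4j}(T\wedge U)$, of excess $1$. For $j=4$, the element $B_4$ has filtration $20$, and the argument applies one filtration higher, without the factor $\tau$. The only new monomial is the $d_2$-boundary $v^{11}t^{18}$. So we may take $x_4$ of excess $7$.

\emph{Step 2: $o(x_j)=0$.} The bidegree $(24j-1,4j)$ is admissible and has $f=1-4j$. For $j\le5$ the obstruction group vanishes by Corollary~\ref{cor:zero}. For $j=6$ it equals $\tau\pi_{143,25}(\Tb\wedge U)$, which vanishes by Lemma~\ref{lem:towers}(1).

For $j=7$ we have
$$E_2^{167,28}(T\wedge U)=w_2^2E_2^{71,12}(T\wedge U)\oplus\FF_2\{t^{37}[0]\}.$$
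The last class is the image of the cycle $\mathsf wg^7[0]$. Multiplication by $w_2$ is injective on $E_2(T\wedge U)$. Every $d_2$-cycle in $E_2^{71,12}(T\wedge U)$ is the image of a $d_2$-cycle, since $\Eb^{71,12}=\Eb^{71,13}=0$. Hence $x_7$ reduces to the image of a $d_2$-cycle. By Corollary~\ref{cor:onto} and Lemma~\ref{lem:lift},
$$o(x_7)\in\tau^2\pi_{167,30}(\Tb\wedge U)=\tau^3\pi_{167,31}(\Tb\wedge U).$$
This group is zero by Lemma~\ref{lem:towers}(3).

\emph{Step 3: orders.} Let $y$ be a preimage of $x_j$. For odd $j$ we have $8y=0$. Lemma~\ref{lem:jump} gives $4y\in F^{19}$ for $j=2,6$, and $2y\in F^{19}$ for $j=4$. These groups vanish by Proposition~\ref{prop:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Delta}]
There is nothing to prove if $8\mid j$. Lemma~\ref{lem:period} extends Lemma~\ref{lem:Dj} to all other $j$. The element $\theta=p(y)\in\pi^s_{24j-1}$ is killed by $a_j$, so it lifts to some $b\in\pi_{24j}M(a_j)$. The image of $b$ in $\pi_{24j}M(8)$ differs from $q(y)$ by a class from $\pi^s_{24j}$, and $H_{24j}=0$. The map $\tmf_{24j}M(a_j)\to\tmf_{24j}M(8)$ is injective, because $\tmf_{24j-1}=0$ and $\tmf_{24j}$ is torsion free. Therefore $h(b)=D_j[0]$. It follows that $D_j=a_j\tilde\theta$ in $\pi_{24j}(\tmf/S)$, for an element $\tilde\theta$ with boundary $\pm\theta$.

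In this dimension the cokernel of $J$ is isomorphic to the kernel $C$ of $\pi^s_{24j-1}\to\pi_{24j-1}L_{K(1)}S$. The element $\theta$ lies in $C$, since it factors through a complex of type $2$. Given $c\in C$, lift it to $\pi_{24j}(\tmf/S)$. After $K(1)$-localization this lift comes from $L_{K(1)}\tmf$, so its rational modular form has an integral $q$-expansion. The coefficient of $\Delta^j$, in the basis $c_4^{3i}\Delta^{j-i}$, is well defined modulo $a_j$. This gives a homomorphism $C\to\ZZ/a_j$ that sends $\theta$ to $\pm1$. Since $a_j\theta=0$, it splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Moore}]
The condition is clearly necessary. For $n\le7$ the Hurewicz homomorphism is onto, because $\tmf/S$ is $7$-connected. So let $n>7$. The map $\pi_m^s\to\pi_mL_{K(1)}S$ is split surjective for $m\ge2$ \cite{Adams,Bousfield}. Hence $\pi_nM(2^k)\to\pi_nL_{K(1)}M(2^k)$ is onto. It thus suffices to lift an element $x\in\tmf_nM(2^k)$ that is $K(1)$-locally trivial, that is, $c_4$-power torsion.

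The projection of $x$ to $\tmf_{n-1}$ lies in $\Theta_{n-1}$. Indeed, it is $c_4$-power torsion, and the computation in \cite[\S6]{BMQ} shows that a nonzero element of $\tmf_{24j+3}$ has no $c_4$-power torsion lift to $\tmf_*M(2^\infty)$. By \eqref{eq:split} this projection has an exact lift, which in turn lifts to $\pi_n(U\wedge M(2^k))$. Applying $p$ gives an element of $\pi_nM(2^k)$ whose Hurewicz image is $c_4$-power torsion and has the same projection as $x$. After subtracting it, we may assume that $x$ is the reduction of an element $z\in\tmf_n$ with $B^rz\in2^k\tmf_*$ for some $r$.

If $4\nmid n$, then $\tmf_*$ modulo $c_4$-power torsion is killed by $2$ in the degrees $n+8r$. So $z\in\Theta_n$, and we are done by Theorem~\ref{thm:BMQ}.

Suppose that $4\mid n$. The image of $\tmf_*$ in the ring of modular forms has the basis
$$c_4^i\Delta^j\ (i>0),\qquad 2c_4^ic_6\Delta^j,\qquad a_j\Delta^j$$
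by \cite[Ch.~9]{BR}. Modulo $2^k\tmf_n+\Theta_n$, the element $z$ is therefore zero unless $n=24j$. In that case it is $cD_j$ for some $c$ with $2^k\mid ca_j$. By Theorem~\ref{thm:Delta}, $cD_j$ becomes divisible by $2^k$ in $\pi_n(\tmf/S)$. Hence $x$ maps to zero in $\pi_n(\tmf/S\wedge M(2^k))$, and so it is in the Hurewicz image.
\end{proof}

\end{document}
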